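\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bF}{\mathbf F}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\CPF}{CPF}
\DeclareMathOperator{\Park}{Park}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\area}{area}
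\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\orb}{orb}

\begin{document}

\title{On cluster parking functions and dihedral sieving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible finite real reflection group with Coxeter number $h$. The complex of cluster parking functions with Fu{\ss} parameter $m$ carries commuting actions of $W$ and of a dihedral group of order $2(mh+2)$. Josuat-Verg\`es conjectured that, for the symmetric group and $m=1$, its homology is the space of diagonal coinvariants up to a sign character of the dihedral group.

We prove this conjecture and its extension to all $m$. We also determine the action of the rotations for every $W$ and every $m$, without distinguishing types. The main tool is a non-crossing straightening that resembles the affine transformation on which the uniform zeta map is built.
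\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cluster parking functions}
Let $W$ be an irreducible finite real reflection group of rank $r\geq2$ with Coxeter number $h$, let $m\geq1$, and set
\[
N=mh+2,\qquad \eta=e^{2\pi\ii/N}.
\]
The \emph{generalised cluster complex} $\Gamma^{(m)}$ of Fomin and Reading \cite{FR} extends the complex of dissections of an $N$-gon from the symmetric group to $W$. Douvropoulos and Josuat-Verg\`es \cite{DJ} decorate its faces with cosets of parabolic subgroups and obtain the complex $\CPF^{(m)}$ of \emph{cluster parking functions}. The homology of this complex has dimension $(mh+1)^r$, which for a Weyl group is the cardinality of the finite torus $\check Q/(mh+1)\check Q$.

Josuat-Verg\`es \cite{JV} showed that the dihedral group $\Dih_N=\langle\bR,\bS\rangle$ of order $2N$ acts on $\CPF^{(m)}$ and commutes with $W$. Let $\Lambda$ be the character of $\Dih_N\times W$ on the homology. If $W=\Sym_n$ then the same group acts on the space of diagonal coinvariants, through $\Dih_N\subseteq GL_2(\C)$, with some character $\Delta$. The \emph{$q,t$-dihedral sieving conjecture} \cite[Conj.~1.3 and~1.4]{JV} states that for $m=1$
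\begin{equation}\label{eq:conj}
\Lambda\Sigma=\Delta,
\end{equation}
where $\Sigma$ is a sign character of $\Dih_N$. The same paper asks for a version with $m>1$, and extends the part of the conjecture that concerns rotations to all $W$.

The rotation part has been proved in types $A$ and $B$ by Pouillart, see \cite[Sec.~1.3]{JV}. For reflections, the value at $w=1$ is an Euler number \cite{CJV,JV}. Earlier work treats unlabelled clusters: Eu and Fu \cite{EF} proved cyclic sieving type by type, and Stier, Wellman and Xu \cite{SWX} studied dihedral sieving.

\subsection{Straightening}
The uniform zeta map, as presented by Sulzgruber and Thiel \cite[Sec.~2]{ST}, rests on one step. The inverses of the minimal Shi alcoves fill a simplex in skew position. A single element $\widetilde w_f$ of the affine Weyl group, which goes back to \cite{CP,Som,Ath}, moves this simplex onto a \emph{dilation} of the fundamental alcove. Afterwards orbits and stabilisers can be read off in the finite torus, and the dilation factor is the only parameter left.

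Our argument on the non-crossing side has a similar step. The fundamental alcove can be compared to the sum $Z$ of all non-crossing partitions in a suitable algebra, and its dilations to the powers $Z^s$. The cluster complex is encoded by a product in this algebra that is not a power of $Z$. We construct a single element $G$ that moves it onto a power with a negative fractional exponent, and we show that this move preserves the signed number of fixed points of a rotation. For positive integers $s$ the same fixed point count concerns non-crossing parking functions, and can be done geometrically. The outcome, Theorem~\ref{thm:rot}, is that
\begin{equation}\label{eq:main}
\Lambda(\bR^k,w)=(-1)^r\,(-mh-1)^{\dim\ker(w-\eta^k)}
\end{equation}
for all $W$, all $m$, all $k$ and all $w\in W$. The cyclic sieving of clusters follows with no case analysis.

For $W=\Sym_n$ we also compute the traces of the reflections, using the area vectors of Dyck paths. This gives Theorem~\ref{thm:dih}, which is \eqref{eq:conj} for all $m$. We do not determine the traces of the reflections in other types.

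\subsection{Outline}
Section~\ref{sec:defs} fixes notation and realises cluster parking functions as special non-crossing parking functions. Section~\ref{sec:straight} contains the straightening. Rotations are treated in Section~\ref{sec:rot}, and the reflections of type $A$ in Section~\ref{sec:refl}. Section~\ref{sec:end} lists two questions.

\section{Definitions and Preliminaries}\label{sec:defs}

\subsection{Reflection groups and non-crossing partitions}
Let $V$ be the complexified reflection representation of $W$, let $d_1\leq\dots\leq d_{r-1}<d_r=h$ be the degrees, and write $\epsilon(w)=\det(w)$. For $x\in W$ let $W_x$ be the pointwise stabiliser of $\Fix(x)\subseteq V$. The \emph{reflection length} $\ell(x)$ equals the codimension of $\Fix(x)$, that is, the rank of $W_x$. A factorisation in $W$ is \emph{reduced} if the lengths of the factors add up to the length of the product.

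Split a simple system into two sets $\Pi_\bullet,\Pi_\circ$ of pairwise orthogonal roots. Let $c_\bullet,c_\circ$ be the products of the corresponding reflections, and let $c=c_\bullet c_\circ$. The set $\NC$ of \emph{non-crossing partitions} consists of the elements that occur in some reduced factorisation of $c$.

Define $\Pi_i$ for $i\in\Z$ by $\Pi_0=-\Pi_\circ$, $\Pi_1=\Pi_\bullet$ and $\Pi_{i+2}=c\,\Pi_i$. By a theorem of Steinberg, recalled in \cite[Sec.~2.1]{JV}, the sets $\Pi_1,\dots,\Pi_h$ partition the positive roots, and $\Pi_{i+h}=-\Pi_i$. Let $T_i$ be the set of reflections in the roots of $\Pi_i$. Its elements commute, and
\begin{equation}\label{eq:blocks}
T_{i+h}=T_i,\qquad cT_ic^{-1}=T_{i+2},\qquad c_\circ T_ic_\circ=T_{-i}.
\end{equation}
An \emph{$i$-product} is the product of a possibly empty subset of $T_i$. It lies in $\NC$, it determines the subset, and its length is the size of the subset.

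\begin{lemma}[{\cite[Thm.~4.2]{ABW}}]\label{lem:abw}
Let $i\in\Z$. Each $x\in\NC$ has exactly one reduced factorisation $x=x_ix_{i+1}\cdots x_{i+h-1}$ in which every $x_l$ is an $l$-product.
\end{lemma}

For $i=1$ this is the existence and uniqueness of the rising chain from $1$ to $x$ in the EL-labelling of \cite{ABW}. For other $i$ it is the same statement for the simple system $\Pi_i\cup\Pi_{i+h-1}$, whose bipartite Coxeter element is again $c$.

\subsection{Non-crossing parking functions}
The following objects come from \cite{ARR,Rho}.

\begin{definition}
For $M\geq1$ let $\Park_M$ be the set of pairs $(\pi,U)$, where $\pi=(\pi_i)_{i\in\Z}$ is a sequence in $W$ such that $\pi_{i+M}=c\pi_ic^{-1}$ and
\[
c=\pi_{M-1}\cdots\pi_1\pi_0\,\kappa
\]
is a reduced factorisation for some $\kappa$, and where $U\in W/W_\kappa$.
\end{definition}

The group $W$ acts on the cosets from the left. Two further maps commute with this action:
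\[
\rho(\pi,U)=\big((\pi_{i+1})_i,\;U\pi_0^{-1}\big),\qquad
\iota(\pi,U)=\big((c_\circ\pi_{-1-i}^{-1}c_\circ)_i,\;Uc_\circ\big).
\]
They replace $\kappa$ by $\pi_0\kappa\pi_0^{-1}$ and by $c_\circ\kappa^{-1}c_\circ$ respectively. The map $\rho^M$ conjugates $\pi$ by $c$ and sends $U$ to $Uc^{-1}$, so $\rho^{Mh}=1$. Moreover $\iota^2=1$ and $\iota\rho\iota=\rho^{-1}$.

\subsection{Cluster parking functions}
We use the description of $\Gamma^{(m)}$ due to Brady, Watt and Tzanaki \cite{BW,Tza}, in the form given in \cite[Sec.~2.3]{JV}. A vertex is a pair $(i,t)$ with $i\in\Z$ and $t\in T_i$, where $(i,t)$ is identified with $(i+N,ctc^{-1})$. This is consistent with \eqref{eq:blocks} because $N\equiv2$ modulo $h$. Given a set $f$ of vertices, let $\pi_i$ be the product of all $t$ with $(i,t)\in f$. Then $f$ is a face if and only if $c=\pi_{N-1}\cdots\pi_0\,\kappa_f$ is a reduced factorisation for some $\kappa_f$. Facets are called \emph{clusters}.

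The faces of $\CPF^{(m)}$ are the pairs $(f,U)$ with $f\in\Gamma^{(m)}$ and $U\in W/W_{\kappa_f}$. The subfaces of $(f,U)$ are the pairs $(f',U')$ with $f'\subseteq f$ and $U'\supseteq U$, one for each subset $f'$. Thus
\begin{equation}\label{eq:cpf}
\CPF^{(m)}=\big\{(\pi,U)\in\Park_N:\pi_i\text{ is an $i$-product for all }i\big\}.
\end{equation}

\begin{theorem}[\cite{DJ}]\label{thm:dj}
The reduced homology of $\CPF^{(m)}$ is concentrated in degree $r-1$, where it has dimension $(mh+1)^r$.
\end{theorem}

By \eqref{eq:blocks} the set \eqref{eq:cpf} is stable under
\[
\bR=\rho^h\qquad\text{and}\qquad\bS=\rho^{-1}\iota.
\]
These maps are simplicial, because $\rho$ and $\iota$ preserve the inclusion $U\subseteq U'$ that arises when one reflection $t$ is deleted. This is obvious unless $\rho$ is applied and $t$ is deleted from $\pi_0$. In that case $\kappa'=t\kappa$, so $t\in W_{\kappa'}$ and $Ut\subseteq U'$, as required.

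The map $\bR$ lifts the Fomin--Reading rotation $\mathcal R(i,t)=(i-h,t)$, and $\bS$ lifts the reflection $\mathcal S(i,t)=(-i,c_\circ tc_\circ)$. By \cite[Thm.~1.2]{JV} a pair of $W$-equivariant lifts satisfying the dihedral relations is unique up to the centre of $W$. Our formulas fix the normalisation when $-1\in W$.

For $\bF\in\Dih_N$ and $w\in W$ define
\[
L(\bF,w)=\sum_{(f,U)}(-1)^{\orb(f)}.
\]
The sum runs over all faces fixed by $(\bF,w)$, the empty face included, and $\orb(f)$ is the number of orbits of $\bF$ on the set $f$. The vertices of a fixed face are permuted with sign $(-1)^{|f|-\orb(f)}$. Hence the Hopf trace formula and Theorem~\ref{thm:dj} give
\begin{equation}\label{eq:hopf}
\Lambda(\bF,w)=(-1)^rL(\bF,w).
\end{equation}

\section{The straightening}\label{sec:straight}

In Section~\ref{sec:alg} we construct the element $G$. In Section~\ref{sec:trace} we show that numbers of fixed points define a twisted trace, which is insensitive to $G$.

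Throughout this section fix $k\geq1$ and $w\in W$. Write
\[
g=\gcd(hk,N),\qquad hk=gj,\qquad N=gd,\qquad aj+bd=1\quad(a,b\in\Z).
\]
Let $\vartheta$ be conjugation by $c^j$ and let $\sigma$ be conjugation by $c^b$. Since $g$ divides $Nk-mhk=2k$, the number $2j$ is a multiple of $h$. Also $g=ahk+bN\equiv2b$ modulo $h$. Therefore
\begin{equation}\label{eq:thetasigma}
\vartheta(T_i)=T_i,\qquad\sigma(T_i)=T_{i+g}.
\end{equation}

\subsection{The non-crossing algebra}\label{sec:alg}
Let $\mathcal A$ be the $\Q$-vector space with basis $\NC^\vartheta$, the set of non-crossing partitions fixed by $\vartheta$. The product of two basis elements $x,y$ is defined to be $xy$ if this is a reduced factorisation of an element of $\NC$, and $0$ otherwise. Then $\mathcal A$ is an associative algebra, graded by $\ell$, and $\sigma$ is an automorphism of $\mathcal A$. Closely related algebras have been linked to cluster complexes in \cite{JN}. Set
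\[
Z=\sum_{x\in\NC^\vartheta}x,\qquad Z^s=\sum_{l=0}^r\binom sl(Z-1)^l\quad(s\in\Q).
\]
As $Z-1$ is nilpotent we have $Z^sZ^{s'}=Z^{s+s'}$. Clearly $\sigma(Z^s)=Z^s$.

For an orbit $O$ of $\vartheta$ on $T_i$ let $t_O$ be the product of its elements. The elements $t_O$ belonging to one set $T_i$ commute in $\mathcal A$ and have square zero. Define
\[
B_i=\prod_{O\subseteq T_i}(1-t_O),\qquad P_l=B_{l-1}\cdots B_1B_0\quad(l\geq0).
\]

\begin{lemma}\label{lem:window}
For every $i\in\Z$ we have $B_{i+h-1}\cdots B_{i+1}B_i=Z^{-1}$.
\end{lemma}

\begin{proof}
The inverse $B_l^{-1}=\prod_O(1+t_O)$ is the sum of all $l$-products fixed by $\vartheta$. By \eqref{eq:thetasigma} and the uniqueness in Lemma~\ref{lem:abw}, an element $x\in\NC$ is fixed by $\vartheta$ if and only if all its factors $x_l$ are. Hence $B_i^{-1}B_{i+1}^{-1}\cdots B_{i+h-1}^{-1}=Z$.
\end{proof}

So $h$ consecutive factors multiply to a power of $Z$. The next result says that $g$ factors do as well, after a change of position. Its proof is the averaging argument familiar from Hilbert's Theorem~90.

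\begin{proposition}\label{prop:G}
The element $G=\frac1h\sum_{l=0}^{h-1}Z^{l/h}P_l$ is invertible, and
\[
P_g=\sigma(G)^{-1}\,Z^{-g/h}\,G.
\]
\end{proposition}

\begin{proof}
The constant term of $G$ is $1$, so $G$ is invertible. Put $G_l=Z^{l/h}P_l$. Lemma~\ref{lem:window} gives $P_{l+h}=Z^{-1}P_l$, thus $G_{l+h}=G_l$. By \eqref{eq:thetasigma} we have $\sigma(B_i)=B_{i+g}$, and so $\sigma(P_l)P_g=P_{l+g}$. It follows that
\[
\sigma(G_l)P_g=Z^{l/h}P_{l+g}=Z^{-g/h}G_{l+g}.
\]
Averaging over $l$ modulo $h$ yields $\sigma(G)P_g=Z^{-g/h}G$.
\end{proof}

\subsection{The twisted trace}\label{sec:trace}
For an integer $s\geq1$ let $\mathcal F_s$ be the set of fixed points of $(\rho^{sj},w)$ in $\Park_{sd}$. Define a linear map $\tau:\mathcal A\to\Q$ by
\[
\tau(x)=\#\{(\pi,U)\in\mathcal F_1:\pi_0=x\}\qquad(x\in\NC^\vartheta).
\]

\begin{lemma}\label{lem:trace}
\textup{(i)} If $(\pi,U)\in\mathcal F_s$ then $\pi_i\in\NC^\vartheta$ and $\pi_{i+s}=\sigma(\pi_i)$ for all $i$.

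\textup{(ii)} Given $x_0,\dots,x_{s-1}\in\NC^\vartheta$, the number of $(\pi,U)\in\mathcal F_s$ with $\pi_i=x_i$ for $0\leq i<s$ equals $\tau(x_{s-1}\cdots x_0)$, the product being taken in $\mathcal A$.

\textup{(iii)} For all $X,Y\in\mathcal A$ we have $\tau(XY)=\tau(\sigma(Y)X)$.
\end{lemma}

\begin{proof}
For any sequence $\pi$ in $W$, the two conditions
\[
\pi_{i+sd}=c\pi_ic^{-1},\quad\pi_{i+sj}=\pi_i\qquad(i\in\Z)
\]
are together equivalent to the two conditions
\[
\vartheta(\pi_i)=\pi_i,\quad\pi_{i+s}=\sigma(\pi_i)\qquad(i\in\Z).
\]
In one direction, shift by $sjd$ and by $s=asj+bsd$. In the other, use $c^{bd}=c\cdot c^{-aj}$ and $c^{bj}=(c^j)^b$. This proves (i).

In (ii) the elements $x_i$ determine the whole sequence $\pi$. If their product in $\mathcal A$ is zero, then $\pi$ does not give a reduced factorisation of $c$, and both sides vanish. Otherwise put $\bar\pi_l=\pi_{ls+s-1}\cdots\pi_{ls}$. Then $(\pi,U)\in\Park_{sd}$ if and only if $(\bar\pi,U)\in\Park_d$, and the passage from $\pi$ to $\bar\pi$ turns $\rho^s$ into $\rho$. Since $\pi$ has period $sj$, the pair $(\pi,U)$ lies in $\mathcal F_s$ exactly when $(\bar\pi,U)$ lies in $\mathcal F_1$.

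For (iii) we may assume $X,Y\in\NC^\vartheta$. The map $\rho$ permutes $\mathcal F_2$. It sends the elements with $(\pi_1,\pi_0)=(X,Y)$ bijectively to those with $(\pi_1,\pi_0)=(\sigma(Y),X)$. Now apply (ii).
\end{proof}

\begin{theorem}\label{thm:straight}
The polynomial $p(s)=\tau(Z^s)$ satisfies $p(s)=\#\mathcal F_s$ for all integers $s\geq1$, and
\[
L(\bR^k,w)=p(-g/h).
\]
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:trace}~(ii), summed over all $x_i$.

By \eqref{eq:cpf} the faces fixed by $(\bR^k,w)$ are the elements of $\mathcal F_g$ in which each $\pi_i$ is an $i$-product. By \eqref{eq:thetasigma} and Lemma~\ref{lem:trace}~(i) it is enough to require this for $0\leq i<g$.

Each orbit of $\mathcal R^k$ on the vertices meets $\{i\}\times T_i$ for exactly one $i$ in this range. It first returns there after $d$ steps, when $(i,t)$ has become $(i-jN,t)=(i,\vartheta(t))$. Hence $\orb(f)$ is the total number of $\vartheta$-orbits used in $\pi_0,\dots,\pi_{g-1}$. Expanding $P_g$ and applying Lemma~\ref{lem:trace}~(ii), we obtain $L(\bR^k,w)=\tau(P_g)$. Finally, Proposition~\ref{prop:G} and Lemma~\ref{lem:trace}~(iii) with $Y=G$ give
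\[
\tau(P_g)=\tau\big(\sigma(G)\,\sigma(G)^{-1}Z^{-g/h}\big)=p(-g/h).\qedhere
\]
\end{proof}

\begin{example}
Take $W=\Sym_3$, $m=1$, $k=N=5$ and $w=1$. Each $T_i$ consists of one reflection $t_i$, and $c=t_1t_0=t_2t_1=t_0t_2$. We find
\[
P_5=1-2t_0-2t_1-t_2+5c,\qquad Z^{-5/3}=1-\tfrac53(t_0+t_1+t_2)+5c.
\]
The first element records the faces of a pentagon. Since $\tau(1)=1$, $\tau(t_i)=3$ and $\tau(c)=6$, both elements have trace $16$.
\end{example}

As a first application we recover a known count that is needed below.

\begin{corollary}\label{cor:count}
For all $M\geq1$ we have $\#\Park_M=(Mh+1)^r$.
\end{corollary}

\begin{proof}
Take $k=N$ and $w=1$. Then $g=N$ and $\mathcal F_s=\Park_s$, so $p$ does not depend on $m$. By Theorems~\ref{thm:dj} and~\ref{thm:straight} the identity $p(s)=(sh+1)^r$ holds at $s=-(mh+2)/h$ for every $m$. Hence it holds for all $s$.
\end{proof}

\section{The rotations}\label{sec:rot}

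It remains to count the fixed points in $\Park_M$. The answer was conjectured in \cite{ARR} for $M=1$ and in \cite{Rho} in general, and these papers confirm it in many types. We need it for all $W$ and $M$, so we give a proof. It combines the Lyashko--Looijenga map, which has been applied to cyclic actions on factorisations by Bessis \cite{Bes} and Douvropoulos \cite{Dou}, with the use of B\'ezout's theorem in \cite{ARR}.

\subsection{The Lyashko--Looijenga map}
Choose basic invariants $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r$. The product of all roots is a polynomial $\disc(f_1,\dots,f_r)$, which up to a scalar is monic of degree $r$ in $f_r$. For $x\in V$ let $\LL(x)\in\C^r/\Sym_r$ be the multiset of solutions $\lambda$ of
\[
\disc\big(f_1(x),\dots,f_{r-1}(x),f_r(x)-\lambda\big)=0.
\]
Note that $\LL(zx)=z^h\LL(x)$ for $z\in\C$. For $\lambda\notin\LL(x)$ the solutions $\gamma\in V$ of
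\begin{equation}\label{eq:curve}
f_i(\gamma)=f_i(x)\quad(i<r),\qquad f_r(\gamma)=f_r(x)-\lambda
\end{equation}
form a free $W$-orbit, and depend locally holomorphically on $\lambda$.

Let $v$ be an eigenvector of $c$ with eigenvalue $e^{2\pi\ii/h}$. It lies on no reflecting hyperplane, and $f_i(v)=0$ for $i<r$. Scale it so that $f_r(v)=-1$. By the implicit function theorem, \eqref{eq:curve} has a unique solution $\gamma_x(\lambda)\sim\lambda^{1/h}v$ on the universal cover of a punctured neighbourhood of $\infty$. It depends only on the orbit $Wx$.

Continuation along a loop in $\C\setminus\LL(x)$, based at a large $\lambda$ of argument $0$, multiplies $\gamma_x$ by an element of $W$, the \emph{monodromy} of the loop. A large counterclockwise circle has monodromy $c$. A \emph{distinguished system} for a finite set $Y\subseteq\C$ is a sequence of non-crossing simple loops, one around each point of $Y$, whose product is this circle.

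\begin{theorem}[{\cite[Thms.~5.3 and~7.20]{Bes}}]\label{thm:bessis}
\textup{(i)} The map $\LL:V\to\C^r/\Sym_r$ is finite. It is unramified over the multisets that consist of distinct non-zero numbers.

\textup{(ii)} Fix a distinguished system for $Y$. Taking monodromies is a bijection from the $W$-orbits of points $x$ with $\LL(x)$ supported in $Y$ to the reduced factorisations of $c$ with $\#Y$ factors. The length of each factor is the multiplicity of the corresponding point in $\LL(x)$.
\end{theorem}

Bessis works on $V/W$, modulo translations of $\lambda$, with one particular distinguished system. Any other system differs from it by Hurwitz moves, which permute the reduced factorisations.

Fix $M\geq1$, put $\omega=e^{2\pi\ii/(Mh)}$, and define
\[
X_M=\big\{x\in V:\lambda+\lambda^{M+1}=0\text{ for all }\lambda\in\LL(x)\big\}.
\]

\begin{proposition}\label{prop:psi}
There is a $W$-equivariant bijection $\Psi:X_M\to\Park_M$ with $\Psi(\omega^{-1}x)=\rho\Psi(x)$.
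\end{proposition}

\begin{proof}
Let $x\in X_M$. For $l\in\Z$ the open ray of argument $2\pi l/M$ avoids $\LL(x)$. Continue $\gamma_x$ inwards along this ray, and then to the universal cover of $\{0<|\lambda|<1\}$. Call the result $\gamma_l$. Define $\pi_l,\kappa\in W$ by
\[
\gamma_{l+1}=\pi_l\gamma_l,\qquad\gamma_0(e^{2\pi\ii}\lambda)=\kappa\gamma_0(\lambda).
\]
From $\gamma_{l+M}(e^{2\pi\ii}\lambda)=c\gamma_l(\lambda)$ we get $\pi_{l+M}=c\pi_lc^{-1}$ and $c=\pi_{M-1}\cdots\pi_0\kappa$. These factors are the monodromies of a distinguished system for the zeros of $\lambda+\lambda^{M+1}$. By Theorem~\ref{thm:bessis}~(ii), the orbits $Wx$ correspond bijectively to the sequences $\pi$ that occur in $\Park_M$.

The point $x_0=\lim_{\lambda\to0}\gamma_0(\lambda)$ lies in $Wx$ and is fixed by $\kappa$. So its stabiliser $W'$ is a parabolic subgroup containing $W_\kappa$. Up to a scalar, $\disc$ is the determinant of the Gram matrix of the gradients of the $f_i$, whose entries are polynomials in the $f_i$. At $x_0$ all gradients are fixed by $W'$, so the corank of this matrix is at least the rank of $W'$. Hence the rank of $W'$ is at most the multiplicity of $0$ in $\LL(x)$, which is $\ell(\kappa)$. Thus $W'=W_\kappa$, and
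\[
\Psi(x)=\big(\pi,\{u\in W:ux_0=x\}\big)
\]
is a $W$-equivariant bijection.

For $x'=\omega^{-1}x$ we have $\gamma_{x'}(\lambda)=\omega^{-1}\gamma_x(e^{2\pi\ii/M}\lambda)$. Therefore $\pi'_l=\pi_{l+1}$ and $x'_0=\omega^{-1}\pi_0x_0$. This says that $\Psi(x')=\rho\Psi(x)$.
\end{proof}

\begin{lemma}\label{lem:xi}
There is a $W$-equivariant polynomial map $\xi=\xi_0+\xi_M:V\to V$ with zero set $X_M$, such that $\xi_l$ is homogeneous of degree $lh+1$ and $\xi_M^{-1}(0)=\{0\}$.
\end{lemma}

\begin{proof}
For $l\geq0$ the vector field $\sum_i\lambda_i^{l+1}\partial/\partial\lambda_i$ on $\C^r$ descends to $\C^r/\Sym_r$. It is tangent to the hypersurface $D$ of multisets with a repeated or a zero entry. By Theorem~\ref{thm:bessis}~(i) it lifts to a regular vector field $\xi_l$ on $V\setminus\LL^{-1}(D)$.

Near a general point of $\LL^{-1}(D)$ the map $\LL$ has the form $(z_1,z_2,\dots,z_r)\mapsto(z_1^e,z_2,\dots,z_r)$, where $D$ is given by the vanishing of the first coordinate. A field tangent to $D$ lifts holomorphically under such a map. So $\xi_l$ has no poles in codimension one, and is polynomial. The lift is unique, hence $W$-equivariant and homogeneous of degree $lh+1$.

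A vector field vanishes at a point exactly when the trajectory through that point is constant. The maps $V\to\C^r/\Sym_r\leftarrow\C^r$ are finite, so a trajectory is constant if and only if its image is. Therefore $\xi(x)=0$ if and only if $x\in X_M$. In the same way $\xi_M(x)=0$ if and only if $\LL(x)=\{0,\dots,0\}$. This fibre is finite and stable under scaling, so it equals $\{0\}$.
\end{proof}

\begin{proposition}\label{prop:nc}
For $l\in\Z$ and $w\in W$, the pair $(\rho^l,w)$ has $(Mh+1)^{\dim\ker(w-\omega^l)}$ fixed points in $\Park_M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:xi} and B\'ezout's theorem, $\xi$ has $(Mh+1)^r$ zeros counted with multiplicity. By Proposition~\ref{prop:psi} and Corollary~\ref{cor:count} it has that many distinct zeros. So its derivative is invertible at each zero.

The fixed points correspond to the zeros of $\xi$ in $V'=\ker(w-\omega^l)$. The map $\xi$ commutes with $w$ and with $\omega$, so it restricts to a map $V'\to V'$. The derivative of the restriction is injective at each zero, and its part of top degree vanishes only at the origin. A second use of B\'ezout's theorem gives the claim.
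\end{proof}

\subsection{The character of a rotation}
We can now prove \eqref{eq:main}.

\begin{theorem}\label{thm:rot}
For every $W$, every $m\geq1$, all $k\in\Z$ and all $w\in W$,
\[
\Lambda(\bR^k,w)=(-1)^r\,(-mh-1)^{\dim\ker(w-\eta^k)}.
\]
\end{theorem}

\begin{proof}
We may assume $k\geq1$ and use the notation of Section~\ref{sec:straight}. Let $e=\dim\ker(w-\eta^k)$. Apply Proposition~\ref{prop:nc} with $M=sd$ and $l=sj$. Then $\omega^l=\eta^k$ for every $s\geq1$, so $p(s)=(sdh+1)^e$ as polynomials. Theorem~\ref{thm:straight} gives $L(\bR^k,w)=(1-gd)^e=(1-N)^e$, and \eqref{eq:hopf} completes the proof.
\end{proof}

The following form of the result is convenient for comparisons with graded characters.

\begin{corollary}\label{cor:limit}
We have $\displaystyle\lim_{q\to\eta^k}\frac{\det(1-q^{mh+1}w)}{\det(1-qw)}=\eta^{-kr}\epsilon(w)\Lambda(\bR^k,w)$.
\end{corollary}

\begin{proof}
The eigenvalues $\nu$ of $w$ are closed under inversion, so the quotient is the product of the factors $(1-q^{N-1}\nu^{-1})/(1-q\nu)$. Such a factor tends to $-(\eta^k\nu)^{-1}$ if $\eta^k\nu\neq1$, and to $1-N$ times this value otherwise.
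\end{proof}

\subsection{Cyclic sieving of clusters}
The sign component of Theorem~\ref{thm:rot} is the theorem of Eu and Fu on clusters.

\begin{corollary}[\cite{EF}]
The number of clusters fixed by $\mathcal R^k$ is the value at $q=\eta^k$ of
\[
\Cat^{(m)}(W;q)=\prod_{i=1}^r\frac{1-q^{mh+d_i}}{1-q^{d_i}}.
\]
\end{corollary}

\begin{proof}
By Solomon's theorem \cite{Sol}, this product is the average over $W$ of the quotient in Corollary~\ref{cor:limit}. Hence
\[
\Cat^{(m)}(W;\eta^k)=\frac{(-1)^r\eta^{-kr}}{|W|}\sum_{w\in W}\epsilon(w)L(\bR^k,w).
\]
Let $f$ be fixed by $\mathcal R^k$. The elements $w$ for which $(\bR^k,w)$ fixes $(f,U)$ form a coset of a conjugate of $W_{\kappa_f}$, so only clusters contribute. A cluster contributes $(-1)^{r-\orb(f)}\eta^{-kr}\epsilon(y)$, where $y=\pi_{hk-1}\cdots\pi_0$. We show that this is $1$.

The pair $(\bR^k,y)$ fixes $(f,\{1\})$. For $0\leq i<N$, the vertex of this facet over $(i,t)$ has stabiliser $W_{tc}$. The fixed line of this group is spanned by $(c-1)^{-1}\alpha$, where $\alpha\in\Pi_i$ is the root of $t$. These $r$ lines span $V$, and $y$ permutes them as $\mathcal R^k$ permutes $f$.

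Consider a cycle of length $l$ through $(i,t)$. Then $N$ divides $hkl$, and hence $2kl$, and $y^l=c^{hkl/N}$. If $N$ divides $kl$ then $y^l=1=\eta^{kl}$. Otherwise $h$ is even, $\eta^{kl}=-1$ and $y^l=c^{h/2}$. This element commutes with $t$ and maps $\Pi_i$ to $-\Pi_i$, so it negates $\alpha$. In both cases $y^l$ acts on the line by $\eta^{kl}$, and the cycle contributes $(-1)^{l-1}\eta^{kl}$ to the determinant of $y$. Thus $\epsilon(y)=(-1)^{r-\orb(f)}\eta^{kr}$.
\end{proof}

\section{The reflections of type $A$}\label{sec:refl}

From now on $W=\Sym_n$ with $n\geq3$, so that $r=n-1$ and $N=mn+2$. We first recall what is needed about diagonal coinvariants. We then express both sides of \eqref{eq:conj}, evaluated at a reflection, through one power series $K$.

\subsection{Diagonal coinvariants}
In $\C[x_1,y_1,\dots,x_n,y_n]$ let $I$ be the ideal generated by the invariants without constant term, and let $J$ be the ideal generated by the alternating polynomials. Set
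\[
\DR_n^{(m)}=\epsilon^{m-1}\otimes J^{m-1}/IJ^{m-1}.
\]
For $m=1$ this is the space of diagonal coinvariants. It is a module over $GL_2(\C)\times\Sym_n$. Let $\bR$ act by $\operatorname{diag}(\eta,\eta^{-1})$, let $\bS$ exchange $x_i$ and $y_i$, and let $\Delta$ be the resulting character of $\Dih_N\times\Sym_n$. Then $\Delta(\bF,w)$ is the bigraded trace of $w$, with $q$ and $t$ set to the eigenvalues of $\bF$.

The \emph{level} of a lattice point $(x,y)$ is $my-x$. An \emph{$m$-Dyck path} of size $n$ is a path of North and East steps from $(0,0)$ to $(mn,n)$ whose levels are non-negative. Its \emph{area vector} lists the levels at which the North steps start, and its area is the sum of the entries. Let $e_P$ be the product of the elementary symmetric functions $e_k$, where $k$ runs through the lengths of the maximal runs of North steps of $P$. For $m=1$ these paths, with vertical labels, are the model of the finite torus recalled in \cite[Sec.~2.8]{ST}.

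\begin{theorem}[{\cite{GH,Hai}, see also \cite[Sec.~6]{HHLRU}}]\label{thm:haiman}
\textup{(i)} At $t=1/q$ the bigraded trace of $w$ on $\DR_n^{(m)}$ is
\[
q^{-m\binom n2}\,\epsilon(w)\,\frac{\det(1-q^{mn+1}w)}{\det(1-qw)},
\]
the determinants being taken on $V$.

\textup{(ii)} At $t=1$ the Frobenius series of $\DR_n^{(m)}$ is $\sum_Pq^{\area(P)}e_P$, summed over all $m$-Dyck paths of size $n$.
\end{theorem}

Write $E(s)=\sum_ke_ks^k$ and $H(s)=\sum_kh_ks^k=1/E(-s)$. There is a unique power series $K$ in $z^2$ with constant term $1$ such that
\begin{equation}\label{eq:K}
K=E(s)E(-s),\qquad\text{where }s=zK^{m/2}.
\end{equation}
From now on $s$ denotes this series. Let $E_0$ and $E_1$ be the even and odd parts of $E(s)$ with respect to $z$. Then
\begin{equation}\label{eq:H}
K=E_0^2-E_1^2,\qquad H(s)=(E_0+E_1)/K.
\end{equation}

\subsection{The area vector}
Let $D_n$ be the Frobenius characteristic of $\Delta(\bF,\cdot)$ for a reflection $\bF$, and let $D(z)=\sum_{n\geq0}D_nz^n$. By Theorem~\ref{thm:haiman}~(ii) we have $D_n=\sum_P(-1)^{\area(P)}e_P$, which we take as the definition for $n<3$.

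\begin{proposition}\label{prop:D}
If $m$ is even then $D(z)=E(s)$. If $m$ is odd then
\[
D(\ii z)=\frac{K+\ii K^{1/2}E_1}{E_0}.
\]
\end{proposition}

\begin{proof}
Suppose a path begins with exactly $k$ North steps. They contribute $0,m,\dots,(k-1)m$ to the area vector. Afterwards the path descends for the first time to each of the levels $mk-1,\dots,1,0$. The descent to level $l$ is followed by a possibly empty $m$-Dyck path whose area vector is raised by $l$. Hence
\[
D(z)=\sum_{k\geq0}(-1)^{m\binom k2}e_kz^k\prod_{l=0}^{mk-1}D\big((-1)^lz\big).
\]
If $m$ is even, put $Q=D(z)D(-z)$. The equation reads $D(z)=E(zQ^{m/2})$. So $Q$ satisfies \eqref{eq:K}, and $Q=K$.

If $m$ is odd, put $Q=D(\ii z)D(-\ii z)$, and let $A_0,A_1$ be the even and odd parts of $E(zQ^{m/2})$. The number $\ii^k(-1)^{\binom k2}$ is $1$ for even $k$ and $\ii$ for odd $k$. Therefore
\[
D(\ii z)=A_0+\ii Q^{-1/2}A_1D(\ii z),\qquad\text{that is,}\qquad D(\ii z)=\frac{A_0}{1-\ii Q^{-1/2}A_1}.
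\]
Multiplying by the same identity at $-z$ gives $Q=A_0^2-A_1^2$. Thus $Q=K$, $A_0=E_0$ and $A_1=E_1$. The claim follows from $1+E_1^2/K=E_0^2/K$.
\end{proof}

\subsection{Symmetric dissections}
The faces of $\Gamma^{(m)}$ are the dissections of a regular $N$-gon in which each cell has $mk+2$ sides for some $k\geq1$, called the \emph{size} of the cell. The map $\mathcal R$ is the rotation by one step \cite{FR}. A face of $\CPF^{(m)}$ is such a dissection together with a distribution of the labels $1,\dots,n$ among the cells, a cell of size $k$ receiving $k$ labels. Deleting a diagonal unites two sets of labels; see \cite{DJ} and \cite[Sec.~6]{JV}. Since $\Sym_n$ has trivial centre, the uniqueness of lifts shows that $\Dih_N$ acts by the symmetries of the polygon, with each cell keeping its labels.

\begin{example}
Let $n=4$, $m=1$ and $w=(12)(34)$, and consider the half turn $\bR^3$ of the hexagon. It fixes the empty dissection, three diameters, three pairs of short diagonals and six triangulations. These have $1$, $4$, $4$ and $8$ fixed labellings each. So $L(\bR^3,w)=1-12-12+48=25$. This agrees with Theorem~\ref{thm:rot}, as $-1$ is a double eigenvalue of $w$.
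\end{example}

Each end of the axis of a reflection $\bF$ is the midpoint of a side or a vertex. Let $\mathcal L_{ss}$, $\mathcal L_{sv}$ and $\mathcal L_{vv}$ be the generating functions, over all $n\geq1$ for which the given kind of axis exists, of the Frobenius characteristics of $L(\bF,\cdot)$. For $n<3$ we define $L$ by the polygon model.

\begin{proposition}\label{prop:L}
If $m$ is even then $\mathcal L_{ss}=1-E(-s)$ and $\mathcal L_{vv}=E(s)-1$. If $m$ is odd then
\[
\mathcal L_{ss}=1-\frac K{E_0},\qquad\mathcal L_{sv}=\frac{K^{1/2}E_1}{E_0},\qquad\mathcal L_{vv}=\frac K{E_0}-1.
\]
\end{proposition}

\begin{proof}
Fix a symmetric dissection. The number of its labellings fixed by $(\bF,w)$ is a class function of $w$. Its Frobenius characteristic is the average of the power sums indexed by the cycle types of all $w$ such that $(\bF,w)$ fixes one given labelling. This is a product, with a factor $h_k$ for each fixed cell of size $k$ and a plethysm $h_k[p_2]$ for each pair of exchanged cells of size $k$. In addition each orbit of diagonals has weight $-1$, and each label has weight $z$.

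Consider a pair of exchanged sides, and let $K'$ be the generating function for what lies behind them, away from the axis. Either they are on the boundary, or they are diagonals bounding two exchanged cells with $mk+1$ further sides each. So
\[
K'=1-\sum_{k\geq1}h_k[p_2]\,z^{2k}(K')^{mk+1}.
\]
As $\sum_kh_k[p_2]u^{2k}=H(u)H(-u)$, this is \eqref{eq:K}, and $K'=K$.

The fixed cells are those whose interior meets the axis. Suppose the axis passes through $v\in\{0,1,2\}$ vertices of a fixed cell of size $k$. Then $v\equiv mk$ modulo $2$, and the cell has $(mk+v)/2$ pairs of exchanged sides. Its total weight is $h_ks^kK^{v/2}$. Let $H_0$ and $H_1$ be the sums of $h_ks^k$ over all $k\geq0$ with $mk$ even and odd respectively.

Unless the axis is itself a diagonal, the fixed cells form a chain in which neighbours share a diagonal perpendicular to the axis. A possibly empty sequence of cells with $v=0$, each accompanied by one such diagonal, has generating function $\sum_{l\geq0}(1-H_0)^l=1/H_0$. Hence
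\[
\mathcal L_{ss}=\frac{H_0-1}{H_0},\qquad
\mathcal L_{sv}=\frac{K^{1/2}H_1}{H_0},\qquad
\mathcal L_{vv}=(K-1)+K(H_0-1)-\frac{KH_1^2}{H_0}.
\]
The three terms of $\mathcal L_{vv}$ count the dissections with no fixed cell, with one, and with at least two. By \eqref{eq:H} we have $(H_0,H_1)=(E(s)/K,0)$ for even $m$, and $(H_0,H_1)=(E_0/K,E_1/K)$ for odd $m$. Substituting gives the stated formulas.
\end{proof}

\subsection{Dihedral sieving}
Let $\Sigma$ be the linear character of $\Dih_N$ with $\Sigma(\bR)=(-1)^{n-1}$ that takes the value $(-1)^{m\binom n2}$ on the reflections whose axis bisects a side. It is well defined because $n$ is odd whenever $N$ is odd. On a reflection through two vertices its value is $(-1)^{n-1+m\binom n2}$.

\begin{theorem}\label{thm:dih}
For all $n\geq3$ and $m\geq1$ we have $\Lambda\Sigma=\Delta$. That is,
\[
\widetilde H_{n-2}\big(\CPF^{(m)};\C\big)\otimes\Sigma\;\cong\;\DR_n^{(m)}
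\]
as representations of $\Dih_{mn+2}\times\Sym_n$.
\end{theorem}

\begin{proof}
We have $m\binom n2+r=rN/2$. So Theorem~\ref{thm:haiman}~(i) and Corollary~\ref{cor:limit} give
\[
\Delta(\bR^k,w)=\eta^{-krN/2}\Lambda(\bR^k,w)=(-1)^{k(n-1)}\Lambda(\bR^k,w),
\]
which is the claim for rotations.

For reflections compare Propositions~\ref{prop:D} and~\ref{prop:L}. If $m$ is even, the coefficients of $z^n$ in $\mathcal L_{ss}$ and $\mathcal L_{vv}$ are $(-1)^{n-1}D_n$ and $D_n$. If $m$ is odd and $n$ is even, they are $-\ii^nD_n$ and $\ii^nD_n$. If $m$ and $n$ are odd, the coefficient in $\mathcal L_{sv}$ is $\ii^{n-1}D_n$. In every case $L(\bF,\cdot)$ has characteristic $(-1)^{n-1}\Sigma(\bF)D_n$. The claim now follows from \eqref{eq:hopf}.
\end{proof}

For $m=1$ the $\Sym_n$-invariants of $\DR_n^{(1)}$ are the constants. So $\Sigma$ is the character of $\Dih_{n+2}$ on the top homology of the sphere $\Gamma^{(1)}$, and no other linear character can satisfy \eqref{eq:conj}. Theorem~\ref{thm:dih} therefore settles \cite[Conj.~1.3 and~1.4]{JV}.

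\section{Open problems}\label{sec:end}

We close with two questions that this paper leaves unanswered.

\begin{problem}[Reflections in other types]
Josuat-Verg\`es hopes that \eqref{eq:conj} holds for every $W$ when Gordon's quotient of the diagonal coinvariants is used. Theorem~\ref{thm:rot} determines the left side on rotations, but reflections remain open outside type $A$. A first step would be to relate their traces to the sum of $(-1)^{\area'}$ over non-nesting parking functions, with $\area'$ as in \cite[Sec.~4.7]{ST}. In type $C$ the zeta map turns this into a signed count of labelled square paths.
\end{problem}

\begin{problem}[Milnor fibres]
Let $F$ be a $W$-invariant form of degree $mh+2$ with an isolated singularity. The group $\langle\eta\rangle\times W$ acts on the Milnor fibre $F^{-1}(1)$, whose Milnor number is $(mh+1)^r$. Is $\CPF^{(m)}$ equivariantly homotopy equivalent to this fibre, with $\bS$ corresponding to complex conjugation for a suitable real $F$? This would explain the shape of \eqref{eq:main}.
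\end{problem}

\end{document}
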